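\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\II}{I\!I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Orientability and genus of pseudospherical surfaces]
{Orientability and genus of pseudospherical surfaces\\
in three-dimensional space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every real analytic surface of constant negative
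Gaussian curvature in Euclidean $3$-space is orientable, and that its
genus is at most one if it is embedded. The same holds for surfaces of
constant negative extrinsic curvature in the $3$-sphere and in
hyperbolic $3$-space. Orientability also holds for wave fronts of this
kind that are real analytic or weakly complete. In particular, there
is no pseudospherical Klein bottle, even with singular points.
For $C^\infty$ surfaces there are no such restrictions: every compact
connected embedded surface with non-empty boundary is isotopic to one
with any prescribed constant negative extrinsic curvature.
Consequently, the simply connected space form of curvature $c$ contains
a $C^\infty$ M\"obius strip of constant Gaussian curvature $K$ if and
only if $K\le c$, and a real analytic one if and only if $K=c$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N^3$ be an oriented $3$-dimensional space form of curvature $c$,
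and let $f:M^2\to N^3$ be an immersion of constant Gaussian curvature
$K$. The product of the principal curvatures of $f$, called the
{\it extrinsic curvature}, equals $K-c$. We say that $f$ is
{\it pseudospherical} if $K<c$. Pseudospherical surfaces usually
acquire singular points when they are prolonged, so it is natural to
treat them as wave fronts. By a {\it wave front}, or a {\it front}, we
mean a $C^\infty$ map $f:M^2\to N^3$ together with a $C^\infty$ unit
vector field $\nu$ along $f$, given only up to sign, such that
$\ip{df}{\nu}=0$ and $(df,\nabla\nu)$ is injective on each tangent
plane. A front is {\it real analytic} if $f$ and $\nu$ are, and is
{\it weakly complete} if the Riemannian metric $|df|^2+|\nabla\nu|^2$
is complete.

This paper concerns the question of when a surface of constant
curvature can be non-orientable. An immersed surface with $K>c$ is
orientable, because its second fundamental form is definite. For $K=c$,
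real analytic developable M\"obius strips in $\R^3$ were found by
Wunderlich \cite{W} and Schwarz \cite{Sch}, and R\o gen \cite{R} showed
that every compact surface with boundary in $\R^3$ is isotopic to a
flat one. Flat surfaces in the other two simply connected space forms
are also understood. In $H^3$, all flat fronts are orientable
\cite[Theorem B]{KRUY}. In $S^3$, Kitagawa \cite{Ki} proved that closed
flat surfaces are orientable. G\'alvez and Mira, in part with Aledo,
showed that $S^3$ contains $C^\infty$ flat M\"obius strips but no real
analytic ones (see \cite{GM}, \cite{AGM}, and also
\cite[\S5]{KRUY}).

Flat surfaces in $S^3$ are the only pseudospherical surfaces covered by
these results. They are special in that their Gauss equation is the
linear wave equation, and they are locally products of two curves in
the group $S^3$. All other pseudospherical surfaces, including the
classical surfaces with $K=-1$ in $\R^3$, are governed by the
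sine-Gordon equation. To our knowledge, the question of their
orientability has remained undecided, in both the real analytic and the
$C^\infty$ category. We shall settle it for all $K<c$.

We prove that {\it a pseudospherical front in $\R^3$, $S^3$ or $H^3$ is
orientable if it is real analytic or weakly complete}
(Theorem \ref{thm:ori}). When $K\ne0$, this holds in every oriented
space form, although it fails for flat surfaces in a lens space (see
Remark \ref{rem:lens}). We also show that {\it an embedded real
analytic pseudospherical surface is diffeomorphic to an open subset of
the torus} (Theorem \ref{thm:genus}). No completeness is assumed in the
real analytic statements, so they apply to arbitrarily narrow bands.
The main step is to exclude a glide symmetry along a closed asymptotic
curve (Proposition \ref{prop:glide}). For this we study the monodromy
of that curve as an entire function of the spectral parameter, and find
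that its behavior at zero is incompatible with its behavior at
infinity.

In the $C^\infty$ category the answer is the opposite. We prove that
{\it every compact connected embedded surface with non-empty boundary
is isotopic to a surface of constant curvature $K$, for each $K<c$}
(Theorem \ref{thm:isotopy}). This is a counterpart of R\o gen's
theorem, and of the theorem of Gluck and Pan \cite{GP} on orientable
surfaces of positive, not necessarily constant, curvature. Together,
our results determine all pairs $(K,c)$ for which M\"obius strips exist
(Corollary \ref{cor:moebius}). They also give hyperbolic surfaces that
embed isometrically in $\R^3$ in the class $C^\infty$, but not real
analytically (Corollary \ref{cor:isometric}).

\medskip

In what follows, $M^2$ is a connected surface without boundary, and
$N^3$ is a complete connected oriented Riemannian $3$-manifold of
constant curvature $c$. We write $\times$ for its vector product, and
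$\nabla$ for its Levi-Civita connection and the pull-backs of that
connection. The curvature tensor of $N^3$ is
\begin{equation}\label{eq:R}
 R(X,Y)Z=c\,(\ip YZ X-\ip XZ Y)=-c\,(X\times Y)\times Z .
\end{equation}
Multiplying the metric of $N^3$ by a constant, we normalize the
extrinsic curvature of pseudospherical surfaces to be $-1$. Thus
\[
 K=c-1
\]
everywhere below, except in Corollary \ref{cor:moebius}.

\section{Pseudospherical surfaces as wave fronts}

The material in this section is classical for immersions. For surfaces
with singular points in $\R^3$, see Brander \cite{B}. We include a
derivation, because we need to know exactly how the asymptotic
coordinates change from one chart to another.

\begin{definition}
A front $f:M^2\to N^3$ is {\it pseudospherical} if
\begin{equation}\label{eq:ps}
 f_x\times f_y+\nabla_x\nu\times\nabla_y\nu=0
\end{equation}
holds in each local coordinate system $(x,y)$.
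\end{definition}

At a regular point of $f$, \eqref{eq:ps} says that the extrinsic
curvature is $-1$. For a pseudospherical front we set
\begin{equation}\label{eq:ab}
 \alpha:=\frac12(df+\nu\times\nabla\nu),\qquad
 \beta:=\frac12(df-\nu\times\nabla\nu).
\end{equation}
These $1$-forms take values in $\nu^\perp$. They do not depend on the
sign of $\nu$, so they are defined on all of $M^2$. They are
interchanged if the orientation of $N^3$ is reversed. We have
\begin{equation}\label{eq:ab2}
 df=\alpha+\beta,\qquad \nabla\nu=(\alpha-\beta)\times\nu .
\end{equation}

\begin{lemma}\label{lem:coord}
Around each point of a pseudospherical front there are coordinates
$(u,v)$ such that
\begin{equation}\label{eq:can}
 \alpha=f_u\,du,\qquad \beta=f_v\,dv,\qquad |f_u|=|f_v|=1 .
\end{equation}
They are unique up to the transformations
\begin{equation}\label{eq:group}
 (u,v)\longmapsto(\epsilon_1u+a,\ \epsilon_2v+b)
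 \qquad(\epsilon_1,\epsilon_2\in\{\pm1\},\ a,b\in\R),
\end{equation}
and they are real analytic if the front is. In these coordinates,
\begin{equation}\label{eq:wave}
 \nabla_uf_v=\nabla_vf_u=f_u\times f_v .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\ip{df}{\nu}=0$ gives
$\ip{f_x}{\nabla_y\nu}=\ip{f_y}{\nabla_x\nu}$. Together with
\eqref{eq:ps}, this yields
\[
 4\ip{\alpha(\partial_x)\times\alpha(\partial_y)}{\nu}
 =\ip{f_x\times f_y+\nabla_x\nu\times\nabla_y\nu}{\nu}
 +\ip{f_x}{\nabla_y\nu}-\ip{f_y}{\nabla_x\nu}=0 .
\]
So $\alpha$ has rank at most one, and likewise so does $\beta$. The
pair $(\alpha,\beta)$ is injective by \eqref{eq:ab2}. Hence
$\ker\alpha$ and $\ker\beta$ are transversal line fields. Take
coordinates with $\partial_u\in\ker\beta$ and
$\partial_v\in\ker\alpha$. Then $\alpha=f_u\,du$ and $\beta=f_v\,dv$,
the vectors $f_u$ and $f_v$ do not vanish, and
\begin{equation}\label{eq:nu}
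 \nabla_u\nu=f_u\times\nu,\qquad \nabla_v\nu=-f_v\times\nu .
\end{equation}
Set $W:=\nabla_uf_v=\nabla_vf_u$. By \eqref{eq:R} and \eqref{eq:nu},
\[
 0=\nabla_u\nabla_v\nu-\nabla_v\nabla_u\nu=-2W\times\nu,\qquad
 \ip W\nu=-\ip{f_v}{f_u\times\nu}=\ip{f_u\times f_v}{\nu}.
\]
This proves \eqref{eq:wave}. It follows that $|f_u|$ depends only on
$u$ and $|f_v|$ only on $v$, so we obtain \eqref{eq:can} by
reparametrizing $u$ and $v$ separately. The uniqueness and the
analyticity follow from $du^2=|\alpha|^2$ and $dv^2=|\beta|^2$.
\end{proof}

We call such $(u,v)$ {\it canonical coordinates}. By \eqref{eq:ab2},
\begin{equation}\label{eq:metric}
 |df|^2+|\nabla\nu|^2=2(du^2+dv^2).
\end{equation}
On a simply connected canonical chart, choose a sign of $\nu$ and
define an orthonormal frame $(e_1,e_2,\nu)$ and an {\it angle function}
$\phi$ by $e_2:=\nu\times e_1$ and
\begin{equation}\label{eq:f}
 f_u=e_1,\qquad f_v=\cos\phi\,e_1+\sin\phi\,e_2 .
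\end{equation}
Then \eqref{eq:wave} and \eqref{eq:nu} are equivalent to
\begin{equation}\label{eq:frame}
\begin{aligned}
 \nabla_ue_1&=-\phi_ue_2, &
 \nabla_ue_2&=\phi_ue_1+\nu, &
 \nabla_u\nu&=-e_2,\\
 \nabla_ve_1&=\sin\phi\,\nu, &
 \nabla_ve_2&=-\cos\phi\,\nu, &
 \nabla_v\nu&=-\sin\phi\,e_1+\cos\phi\,e_2 .
\end{aligned}
\end{equation}
The only integrability condition of \eqref{eq:f} and \eqref{eq:frame}
that does not hold identically is $R(f_u,f_v)e_1=-c\sin\phi\,e_2$. Its
left-hand side equals $(\phi_{uv}-\sin\phi)e_2$, so it reads
\begin{equation}\label{eq:SG}
 \phi_{uv}=-K\sin\phi .
\end{equation}
The Maurer--Cartan theorem, applied to the isometry group of the
universal cover of $N^3$, now gives the following converse.

\begin{fact}\label{fact:fund}
Let $\phi$ be a $C^\infty$ solution of \eqref{eq:SG} on a simply
connected domain in $\R^2$. Then \eqref{eq:f} and \eqref{eq:frame} have
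a unique solution with a given position and a given positive
orthonormal frame at one point. This solution is a pseudospherical
front with canonical coordinates $(u,v)$. It is an immersion where
$\sin\phi\ne0$, and it is real analytic if $\phi$ is.
\end{fact}

Let $\pi:\tilde M^2\to M^2$ be the universal covering. By Lemma
\ref{lem:coord}, a canonical chart continues to a local diffeomorphism
\[
 \delta:\tilde M^2\longrightarrow\R^2,
\]
called the {\it developing map}. For each covering transformation $g$
there is a transformation $\sigma$ of the form \eqref{eq:group} with
$\delta\circ g=\sigma\circ\delta$. These $\sigma$ form a group
$\Gamma$, which we call the {\it holonomy group} of $f$.

\section{Orientability and genus of pseudospherical fronts}
\label{sec:ori}

In this section we make the following assumption:
\begin{equation}\label{eq:assume}
 \text{\it either $K\ne0$, or $N^3$ is simply connected.}
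\end{equation}

\subsection{Non-existence of glide symmetries}

The next proof uses two standard tools from integrable geometry: the
family of flat connections associated with the sine-Gordon equation
(cf.\ \cite{MS}), and formal Killing fields (cf.\ \cite{BFPP}). We
derive the properties that we need.

\begin{proposition}\label{prop:glide}
Let $F:\R\times(-r,r)\to N^3$ be a $C^\infty$ pseudospherical front with
canonical coordinates $(u,v)$. Then there is no $a\ne0$ such that
$F(u+a,-v)=F(u,v)$ holds identically.
\end{proposition}

\begin{proof}
Suppose that $F\circ\sigma=F$ for $\sigma(u,v):=(u+a,-v)$. Replacing
$\sigma$ by its inverse if necessary, we may assume $a>0$. The curve
$u\mapsto F(u,0)$ $(0\le u\le a)$ is a loop based at $p:=F(0,0)$. If
$X$ is a vector field along $F$, then so is $X\circ\sigma$. The unit
vector fields $U:=F_u$ and $V:=F_v$ satisfy
\begin{equation}\label{eq:UV}
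 U\circ\sigma=U,\qquad V\circ\sigma=-V .
\end{equation}
Define a metric connection $D$ along $F$ by
\[
 D_uX:=\nabla_uX-U\times X,\qquad D_vX:=\nabla_vX+V\times X .
\]
By \eqref{eq:wave}, we have $D_uV=0$.

We first dispose of the case $K=0$. Then $N^3$ is the group $S^3$ of
unit quaternions. Depending on the orientation, either all
left-invariant or all right-invariant vector fields $X$ satisfy
$\nabla_ZX=Z\times X$ for every tangent vector $Z$. Since $D_uV=0$, the
field $V(u,0)$ is the restriction of such a vector field on $S^3$. Thus
$V(a,0)=V(0,0)$, which contradicts \eqref{eq:UV}.

From now on, let $K\ne0$. For constants $s$ and $t$, \eqref{eq:R} and
\eqref{eq:wave} give
\[
 [\,\nabla_u+s\,U\times{},\ \nabla_v+t\,V\times{}\,]
 =(st+t-s-c)\,(U\times V)\times{}.
\]
The right-hand side vanishes for $s=\lambda-1$ and $t=1+K/\lambda$.
Hence the operators
\begin{equation}\label{eq:Lax}
 L_1:=D_u+\lambda\,U\times{},\qquad
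 L_2:=\lambda D_v+K\,V\times{}
\end{equation}
commute, identically in $\lambda$. For $\lambda\in\C$, let $H(\lambda)$
be the endomorphism of $T_pN^3\otimes\C$ that sends $X(0)$ to $X(a)$,
where $X(u)$ is any solution of $L_1X=0$ along $v=0$. This linear
ordinary differential equation depends polynomially on $\lambda$, so
$H$ is an entire function. For real $\lambda$, $H(\lambda)$ is a
rotation of $T_pN^3$. We shall compute its trace in two ways.

\smallskip
{\it Step 1: a formal solution at $\lambda=0$.}
We claim that there is a unique formal power series
$Y=\sum_{k\ge0}\lambda^kY_k$, whose coefficients are $C^\infty$ vector
fields along $F$, such that
\begin{equation}\label{eq:Y}
 Y_0=V,\qquad L_2Y=0,\qquad \ip YY=1 .
\end{equation}
At order $\lambda^k$ $(k\ge1)$, these conditions are
\begin{equation}\label{eq:rec}
 K\,V\times Y_k=-D_vY_{k-1},\qquad
 2\ip V{Y_k}=-\sum_{j=1}^{k-1}\ip{Y_j}{Y_{k-j}} .
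\end{equation}
Since $K\ne0$, they determine a unique $Y_k$, provided that
$\ip{D_vY_{k-1}}{V}=0$. To check this, suppose that
$Y_0,\dots,Y_{k-1}$ have been found, and put
$P:=\sum_{j<k}\lambda^jY_j$. Then $L_2P=\lambda^kD_vY_{k-1}$ and
$\ip PP=1+O(\lambda^k)$. Therefore
\[
 2\lambda^k\ip{D_vY_{k-1}}{P}=2\ip{L_2P}{P}
 =\lambda\,\partial_v\ip PP=O(\lambda^{k+1}).
\]
The coefficient of $\lambda^k$ gives $\ip{D_vY_{k-1}}V=0$, and the
claim follows.

The series $Z:=L_1Y$ satisfies $L_2Z=L_1L_2Y=0$ and
$2\ip ZY=\partial_u\ip YY=0$. If $Z$ had a first non-zero coefficient
$Z_k$, we would get $V\times Z_k=0$ and $\ip{Z_k}V=0$, which is absurd.
Hence
\begin{equation}\label{eq:L1Y}
 L_1Y=0 .
\end{equation}
By \eqref{eq:UV}, we have $L_2(X\circ\sigma)=-(L_2X)\circ\sigma$ for
every $X$. So $-Y\circ\sigma$ also satisfies \eqref{eq:Y}, and
uniqueness gives
\begin{equation}\label{eq:Ysigma}
 Y\circ\sigma=-Y .
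\end{equation}

\smallskip
{\it Step 2: $H(\lambda)$ is a half-turn for every real $\lambda$.}
A formal solution of $L_1X=0$ along $v=0$ is determined, coefficient by
coefficient, by its value at $u=0$. It is therefore obtained by
applying the Taylor series in $\lambda$ of the fundamental solution to
that value. Thus \eqref{eq:L1Y} and \eqref{eq:Ysigma} give the identity
of formal power series
\[
 \bigl(H(\lambda)+\operatorname{id}\bigr)Y(0,0)=0 .
\]
Since $Y(0,0)\ne0$ and the ring $\C[[\lambda]]$ has no zero divisors,
the Taylor series of $\det(H(\lambda)+\operatorname{id})$ vanishes.
This function is entire, so it vanishes identically. A rotation of
Euclidean $3$-space with eigenvalue $-1$ is a half-turn. Hence
\begin{equation}\label{eq:trace}
 \operatorname{trace}H(\lambda)=-1\qquad(\lambda\in\R).
\end{equation}

\smallskip
{\it Step 3: the behavior as $\lambda\to+\infty$.}
Along $v=0$, choose a positive orthonormal frame $(U,n_1,n_2)$ with
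$\ip{D_un_1}{n_2}=0$. In this frame, $L_1X=0$ takes the form
\[
 x'+(\lambda J+B)x=0,\qquad
 J=\begin{pmatrix}0&0&0\\0&0&-1\\0&1&0\end{pmatrix},\quad
 B=\begin{pmatrix}0&-b_1&-b_2\\b_1&0&0\\b_2&0&0\end{pmatrix},
\]
where $b_1(u)$ and $b_2(u)$ are $C^\infty$ and independent of
$\lambda$. The function $y:=e^{\lambda uJ}x$ has constant length and
satisfies $y'=-B_\lambda y$, where
$B_\lambda:=e^{\lambda uJ}Be^{-\lambda uJ}$. Each entry of $B_\lambda$
is a linear combination of the functions $b_j\cos\lambda u$ and
$b_j\sin\lambda u$. So $B_\lambda$ is bounded, and
$E(u):=\int_0^uB_\lambda(s)\,ds$ is $O(1/\lambda)$ uniformly on
$[0,a]$. Integrating by parts, we get
\[
 y(a)-y(0)=-E(a)y(a)-\int_0^aEB_\lambda y\,du=O(1/\lambda)\,|y(0)| .
\]
Since $U(a,0)=U(0,0)$, the frame at $u=a$ is obtained from the frame at
$u=0$ by a rotation about $U(0,0)$, through an angle $\theta$ that does
not depend on $\lambda$. Consequently,
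\[
 \operatorname{trace}H(\lambda)=1+2\cos(\theta-\lambda a)+O(1/\lambda).
\]
As $a\ne0$, this contradicts \eqref{eq:trace}.
\end{proof}

\subsection{Continuation to a rectangle}

A narrow M\"obius strip need not contain a closed asymptotic curve. To
apply Proposition \ref{prop:glide}, we first continue the surface
through its singular points. By a {\it rectangle} we mean a product
$I_1\times I_2\subset\R^2$ of two non-empty open intervals, which may
be unbounded. For real analytic flat surfaces in $S^3$, a continuation
of this kind comes from the product of two curves (cf.\ \cite{GM},
\cite{AGM}).

\begin{proposition}\label{prop:rect}
Let $f:M^2\to N^3$ be a pseudospherical front that is real analytic or
weakly complete. Then there are a $\Gamma$-invariant rectangle
$\Omega\supset\delta(\tilde M^2)$ and a pseudospherical front
$F:\Omega\to N^3$ with canonical coordinates $(u,v)$ such that
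\[
 f\circ\pi=F\circ\delta,\qquad F\circ\sigma=F\quad(\sigma\in\Gamma).
\]
\end{proposition}

\begin{proof}
If $f$ is weakly complete, then by \eqref{eq:metric} $\delta$ is a
local isometry from a complete surface to the Euclidean plane. Hence it
is a diffeomorphism, and we take $\Omega:=\R^2$ and
$F:=f\circ\pi\circ\delta^{-1}$.

For the real analytic case, consider the germ at $(u_0,v_0)\in\R^2$ of
a real analytic pseudospherical front with canonical coordinates
$(u,v)$. By an {\it extension} of this germ we mean a front of the same
kind that is defined on a rectangle containing $(u_0,v_0)$ and has the
given germ there.

We claim that there is a largest extension. Let $\phi$ be an angle
function of the germ. Let $I_1$ and $I_2$ be the maximal open intervals
to which $\phi(\,\cdot\,,v_0)$ and $\phi(u_0,\,\cdot\,)$ continue real
analytically. By Lemma \ref{lem:Goursat} in the appendix, these two
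continuations determine a real analytic solution of \eqref{eq:SG} on
$I_1\times I_2$, and this solution agrees with $\phi$ near $(u_0,v_0)$.
Fact \ref{fact:fund} then gives an extension $F$ on $I_1\times I_2$.
Any other extension has a real analytic angle function continuing
$\phi$. Its domain is therefore contained in $I_1\times I_2$, and it is
a restriction of $F$ by the identity theorem. This proves the claim.

The front $F$ is also the largest extension of its germ at any other
point of its domain. Indeed, the largest extension of that germ extends
$F$. It is thus an extension of the original germ, and so it equals
$F$.

Now assign to each $q\in\tilde M^2$ the largest extension of the germ
of $f\circ\pi\circ\delta^{-1}$ at $\delta(q)$, where $\delta^{-1}$ is
the local inverse sending $\delta(q)$ to $q$. By the previous
paragraph, this assignment is locally constant, and hence constant.
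Call its value $F:\Omega\to N^3$. Then $f\circ\pi=F\circ\delta$. If
$\delta\circ g=\sigma\circ\delta$ for a covering transformation $g$,
then
\[
 F\circ\sigma\circ\delta=f\circ\pi\circ g=f\circ\pi .
\]
So $F\circ\sigma$, defined on the rectangle $\sigma^{-1}(\Omega)$, is
an extension of the same germs, and hence a restriction of $F$.
Applying this to $\sigma^{-1}$ as well, we obtain
$\sigma(\Omega)=\Omega$ and $F\circ\sigma=F$.
\end{proof}

\subsection{Orientability and the genus bound}

\begin{theorem}\label{thm:ori}
Assume \eqref{eq:assume}, and let $f:M^2\to N^3$ be a pseudospherical
front that is real analytic or weakly complete. Then its holonomy group
consists of translations. In particular, $M^2$ is orientable.
\end{theorem}

\begin{proof}
Take $F$ and $\Omega=I_1\times I_2$ as in Proposition \ref{prop:rect},
and write $\sigma\in\Gamma$ as in \eqref{eq:group}. Suppose that
$\epsilon_2=-1$. The interval $I_2$ is invariant under $v\mapsto b-v$,
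so it contains $b/2$. After a translation of $v$, we may assume $b=0$.

If $\epsilon_1=-1$, or if $\epsilon_1=1$ and $a=0$, then $\sigma$ has a
fixed point in $\Omega$. At that point $F\circ\sigma=F$ gives
$F_v=-F_v$, contrary to $|F_v|=1$. In the remaining case,
$\sigma(u,v)=(u+a,-v)$ with $a\ne0$. Then $I_1=\R$, and we have a
contradiction to Proposition \ref{prop:glide}. Hence $\epsilon_2=1$.

Reversing the orientation of $N^3$ interchanges $\alpha$ and $\beta$,
and thus the roles of $u$ and $v$. So $\epsilon_1=1$ as well. It
follows that $\delta^*(du\wedge dv)$ descends to a nowhere vanishing
$2$-form on $M^2$.
\end{proof}

In the weakly complete case $M^2$ is diffeomorphic to $\R^2/\Gamma$,
and every front on a closed surface is weakly complete. Thus we have:

\begin{corollary}\label{cor:Klein}
Under the assumption \eqref{eq:assume}, the domain of a weakly complete
$C^\infty$ pseudospherical front is a plane, a cylinder or a torus. In
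particular, there is no pseudospherical front defined on the Klein
bottle.
\end{corollary}

\begin{theorem}\label{thm:genus}
Assume \eqref{eq:assume}, and let $f:M^2\to N^3$ be an injective real
analytic pseudospherical immersion. Then $M^2$ is diffeomorphic to an
open subset of the torus. If $M^2$ is not diffeomorphic to a planar
domain, then $f$ extends to a real analytic pseudospherical front
defined on a torus.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:ori}, $\Gamma$ is a group of translations. It is
discrete, because the $\Gamma$-invariant map $F$ is injective near each
point of $\delta(\tilde M^2)$. So $\R^2/\Gamma$ is a plane, a cylinder
or a torus, and $f$ factors as
\[
 M^2\xrightarrow{\ \bar\delta\ }\Omega/\Gamma
 \xrightarrow{\ \bar F\ }N^3 .
\]
Since $f$ is injective, the local diffeomorphism $\bar\delta$ is an
open embedding into $\R^2/\Gamma$. This proves the first assertion. If
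$M^2$ is not planar, then $\Gamma$ is a lattice. The only rectangle
invariant under a lattice is $\R^2$, so $\bar F$ is the required front.
\end{proof}

\begin{remark}\label{rem:lens}
The Clifford torus $\{|z|=|w|\}$ in $S^3\subset\C^2$ is flat, and so
attains the bound in Theorem \ref{thm:genus}. We do not discuss here
whether genus one occurs when $K\ne0$.

The same torus shows that \eqref{eq:assume} is necessary. The isometry
$(z,w)\mapsto(w,-z)$ generates a free action of a cyclic group of order
four on $S^3$. It preserves the Clifford torus and reverses its
orientation. The quotient is a real analytic flat Klein bottle in a
lens space.
\end{remark}

Kokubu and Umehara \cite{KU} proved the orientability of linear
Weingarten fronts of Bryant type by passing to a distinguished parallel
front. The same device gives a consequence of Theorem \ref{thm:ori}. A
front $f$ in $\R^3$ with a globally defined unit normal $\nu$ is
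{\it linear Weingarten} if
\begin{equation}\label{eq:LW}
 a_0\,f_x\times f_y-a_1(f_x\times\nu_y+\nu_x\times f_y)
 +a_2\,\nu_x\times\nu_y=0
\end{equation}
holds for constants $a_0,a_1,a_2$, not all zero. At a regular point
with principal curvatures $\kappa_1$ and $\kappa_2$, this means
$a_0+a_1(\kappa_1+\kappa_2)+a_2\kappa_1\kappa_2=0$.

\begin{corollary}
A linear Weingarten front in $\R^3$ with $a_1^2<a_0a_2$ is orientable
if it is real analytic or weakly complete.
\end{corollary}

\begin{proof}
Set $t:=-a_1/a_0$ and $r:=\sqrt{a_0a_2-a_1^2}\,/|a_0|$. By
\eqref{eq:LW}, the front $(f+t\nu)/r$, with the same normal $\nu$,
satisfies \eqref{eq:ps}. It is real analytic if $f$ is. Its metric
\eqref{eq:metric} is bi-Lipschitz equivalent to $|df|^2+|d\nu|^2$, so
it is weakly complete if $f$ is. Now apply Theorem \ref{thm:ori}.
\end{proof}

\section{Smooth pseudospherical surfaces in a given isotopy class}

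We now show that neither orientability nor the genus bound holds for
general $C^\infty$ surfaces. The assumption \eqref{eq:assume} is not
needed for this construction.

Let $S\subset N^3$ be an embedded $C^\infty$ surface, with a local unit
normal $\nu$ and second fundamental form $\II$. The {\it graph} of a
small function $w$ on $S$ is the surface
$p\mapsto\exp_p(w(p)\nu(p))$. By an {\it arc} we mean a compact
embedded regular $C^\infty$ curve with two distinct end points, lying
in the interior of $S$. A tangent vector $X$ is {\it non-asymptotic} if
$\II(X,X)\ne0$. An arc is non-asymptotic if all its velocity vectors
are, including those at its end points.

The first lemma solves the non-characteristic geometric Cauchy problem.
For the cases of $\R^3$ and of flat surfaces in $S^3$, see \cite{BS}
and \cite{AGM}, respectively.

\begin{lemma}\label{lem:edge}
Let $\gamma$ be a non-asymptotic arc in $S$. Then there is a $C^\infty$
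function $w$ on a neighborhood of $\gamma$ in $S$, with $w=0$ and
$dw=0$ along $\gamma$, whose graph has extrinsic curvature $-1$. If $S$
has extrinsic curvature $-1$ near a point of $\gamma$, then $w$
vanishes near that point.
\end{lemma}

\begin{proof}
Extend $\gamma(t)$ to a slightly larger open interval. In accordance
with \eqref{eq:ab}, set
\[
 A:=\frac12(\gamma'+\nu\times\nabla_t\nu),\qquad
 B:=\frac12(\gamma'-\nu\times\nabla_t\nu).
\]
Then $A\times B=\frac12\II(\gamma',\gamma')\,\nu\ne0$. Choose the sign
of $\nu$ so that $\II(\gamma',\gamma')>0$, and let
$\phi_0(t)\in(0,\pi)$ be the angle between $A$ and $B$. Define
\[
 u(t):=\int|A|\,dt,\quad v(t):=\int|B|\,dt,\quad
 e_1:=\frac{A}{|A|},\quad e_2:=\nu\times e_1 .
\]
Both $u'$ and $v'$ are positive. By Lemma \ref{lem:Cauchy} in the
appendix, \eqref{eq:SG} has a $C^\infty$ solution $\phi$ with
\begin{equation}\label{eq:data}
 \phi=\phi_0,\qquad \phi_u=-\ip{\nabla_te_1}{e_2}/|A|
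\end{equation}
along the curve $t\mapsto(u(t),v(t))$. We have
\[
 \gamma'=A+B,\qquad \nabla_t\nu=(A-B)\times\nu,\qquad
 \ip{\nabla_te_1}{e_2}=-\phi_uu',
\]
where $A=u'e_1$ and $B=v'(\cos\phi\,e_1+\sin\phi\,e_2)$. Thus
$(\gamma;e_1,e_2,\nu)$ solves the ordinary differential equations
obtained by restricting \eqref{eq:f} and \eqref{eq:frame} to this
curve. So Fact \ref{fact:fund} gives a pseudospherical front $F$ with
$F(u(t),v(t))=\gamma(t)$, whose normal along $\gamma$ is $\nu$.

Since $\sin\phi_0>0$, $F$ is an immersion near the curve, tangent to
$S$ along $\gamma$. Its composition with the normal projection onto $S$
is a local diffeomorphism there, and is injective on the curve. Hence
it is a diffeomorphism between neighborhoods of the two compact arcs.
This exhibits $F$ as the graph of the required function $w$.

Suppose that $S$ has extrinsic curvature $-1$ near $\gamma(t_0)$. There
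the forms \eqref{eq:ab} of $S$ satisfy $\alpha(\gamma')=A$ and
$\beta(\gamma')=B$. So we can choose canonical coordinates of $S$ that
restrict to $(u(t),v(t))$ on $\gamma$, and then the angle function of
$S$ also satisfies \eqref{eq:data}. By the uniqueness in Lemma
\ref{lem:Cauchy} and Fact \ref{fact:fund}, $F$ parametrizes $S$ near
$\gamma(t_0)$.
\end{proof}

The normal curvature of a one-sided regular closed curve must change
sign, so Lemma \ref{lem:edge} alone cannot give a M\"obius strip. We
shall let these sign changes take place at corners, which are treated
by the next lemma.

\begin{lemma}\label{lem:vertex}
Let $\gamma_1,\dots,\gamma_k$ be non-asymptotic arcs in $S$ starting at
a point $p$. Then there is an arbitrarily $C^1$-small function $w$,
supported in an arbitrarily small neighborhood of $p$ and vanishing at
$p$, such that
\begin{enumerate}
\item the graph of $w$ has extrinsic curvature $-1$ near $p$, and
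\item the lifts of $\gamma_1,\dots,\gamma_k$ to this graph are
non-asymptotic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_0$ be the quadratic form $\II$ at $p$, and let $X_j$ be the
initial vector of $\gamma_j$. There is a quadratic form $q_1$ of
determinant $-1$ with $q_0(X_j)q_1(X_j)>0$ for all $j$. Indeed, if
$q_0$ is indefinite, we take a positive multiple of $q_0$. Otherwise
all $q_0(X_j)$ have the same sign. We then choose orthonormal linear
coordinates $(x,y)$ on $T_pS$ with $x(X_j)\ne0$ for all $j$, and take
$q_1:=\pm(\mu x^2-\mu^{-1}y^2)$ with that sign and with $\mu$ large.

Take any surface tangent to $S$ at $p$ whose second fundamental form at
$p$ is $q_1$. Apply Lemma \ref{lem:edge} to a short arc in that surface
passing through $p$ with velocity $X_1$. The second fundamental form of
the resulting surface at $p$ has determinant $-1$, and as a bilinear
form it agrees with $q_1$ when one argument is $X_1$. Since
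$q_1(X_1)\ne0$, it equals $q_1$. Thus there is a function $w_1$ near
$p$ in $S$ whose graph has extrinsic curvature $-1$, with
\[
 w_1(p)=0,\qquad dw_1(p)=0,\qquad
 \operatorname{Hess}w_1(p)=q_1-q_0 .
\]

We work in normal coordinates of $S$ at $p$, and let $r$ be the
distance from $p$. For small $\epsilon>0$, choose a $C^\infty$ function
$\chi$ with values in $[0,1]$, equal to $1$ near $p$ and to $0$ for
$r\ge\epsilon$, such that
\[
 r\,|d\chi|+r^2\,|\operatorname{Hess}\chi|\le\epsilon .
\]
A sufficiently slowly varying function of $\log r$ has these
properties. Set $w:=\chi w_1$. On $\{r\le\epsilon\}$ we have
$w=O(\epsilon^2)$, $dw=O(\epsilon)$ and
$\operatorname{Hess}w=\chi\,(q_1-q_0)+O(\epsilon)$. So the second
fundamental form of the graph of $w$ there is
\[
 (1-\chi)\,q_0+\chi\,q_1+O(\epsilon).
\]
On the same set, $\gamma_j'=X_j+O(\epsilon)$. Since $q_0(X_j)$ and
$q_1(X_j)$ have the same sign, (2) holds for small $\epsilon$.
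Assertion (1) holds because $w=w_1$ near $p$.
\end{proof}

\begin{theorem}\label{thm:isotopy}
Let $S\subset N^3$ be a compact connected embedded $C^\infty$ surface
with non-empty boundary, orientable or not. Then $S$ is isotopic,
within any given neighborhood of $S$, to an embedded $C^\infty$ surface
of constant extrinsic curvature $-1$.
\end{theorem}

\begin{proof}
Since $S$ has non-empty boundary, it is a regular neighborhood of a
finite $1$-complex $G$ in its interior, whose edges are arcs. (If $S$
is a disk, we take a single arc.) The second fundamental form of a
graph over $S$ can be varied arbitrarily at a point by varying the
Hessian of the graph function. By Thom's transversality theorem, we may
therefore assume after a small perturbation of $S$ that
\begin{itemize}
\item $\II\ne0$ at each point of $G$, and
\item the normal curvature of each edge has only finitely many zeros,
none of which is an end point.
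\end{itemize}

Let $p$ be one of these zeros. Since $\II\ne0$ at $p$, the velocity of
the edge at $p$ is a sum of two linearly independent non-asymptotic
vectors. So there are coordinates $(x,y)$ centered at $p$ in which the
edge is $\{x=y\}$ and both $\partial_x$ and $\partial_y$ are
non-asymptotic. For small $\epsilon>0$, replace the part of the edge
between $(-\epsilon,-\epsilon)$ and $(\epsilon,\epsilon)$ by the two
coordinate segments joining these points to $(\epsilon,-\epsilon)$, and
regard the three points as new vertices. When this has been done at
each zero, all edges of $G$ are non-asymptotic arcs, and $S$ is still a
regular neighborhood of $G$.

Next we apply Lemma \ref{lem:vertex} at each vertex. After this small
isotopy, $S$ has extrinsic curvature $-1$ near the vertices, and the
edges remain non-asymptotic.

For each edge $e$, Lemma \ref{lem:edge} now gives a normal vector field
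$\xi_e=w\nu$ on a neighborhood of $e$, which vanishes along $e$ and
near its end points. Choose an open neighborhood $O$ of the set of
vertices on which $S$ has extrinsic curvature $-1$, and so small that,
after shrinking their domains, all $\xi_e$ vanish on $O$ wherever they
are defined. The compact sets $e\setminus O$ are pairwise disjoint, so
they have pairwise disjoint neighborhoods. Hence the $\xi_e$ and the
zero field on $O$ fit together to form a $C^\infty$ normal vector field
$\xi$ on a neighborhood $O'$ of $G$. This field vanishes on $G$, and
the surface $\exp\xi$ has extrinsic curvature $-1$.

Finally, shrink $S$ within itself, by an isotopy, to a regular
neighborhood $S'\subset O'$ of $G$. If $S'$ is close enough to $G$,
then $\xi|_{S'}$ lies in a tubular neighborhood of $S$. So
$\exp(t\xi)|_{S'}$ $(0\le t\le1)$ is an isotopy from $S'$ to the
required surface.
\end{proof}

In the next statement we drop the normalization $K=c-1$.

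\begin{corollary}\label{cor:moebius}
Let $N^3$ be the simply connected space form of curvature $c$, and let
$K\in\R$. A M\"obius strip of constant Gaussian curvature $K$ exists in
$N^3$
\begin{enumerate}
\item in the class $C^\infty$ if and only if $K\le c$, and
\item in the real analytic class if and only if $K=c$.
\end{enumerate}
Both assertions hold for immersed and for embedded strips.
\end{corollary}

\begin{proof}
If $K>c$, the condition $\II>0$ selects a global unit normal, so the
surface is orientable. For $K=c$, take a small copy of an embedded real
analytic flat M\"obius strip in $\R^3$ (\cite{W}, \cite{Sch}), and
transfer it to $N^3$ by a projective model. The result is real
analytic, and the condition $\det\II=0$ is projectively invariant. For
$K<c$, rescale the metric and apply Theorems \ref{thm:ori} and
\ref{thm:isotopy}.
\end{proof}

A metric of constant curvature determines a real analytic structure,
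with respect to which the metric is real analytic. So we also obtain
the following.

\begin{corollary}\label{cor:isometric}
Let $S$ be a compact connected surface with non-empty boundary. Then
$S$ has a metric of curvature $-1$ that admits a $C^\infty$ isometric
embedding into $\R^3$. For any metric of curvature $-1$ on $S$, the
interior of $S$ has
\begin{enumerate}
\item no real analytic isometric immersion into $\R^3$ if $S$ is
non-orientable, and
\item no real analytic isometric embedding into $\R^3$ if $S$ is
orientable of genus at least two.
\end{enumerate}
\end{corollary}

\begin{proof}
Embed $S$ in $\R^3$ as a disk with bands, apply Theorem
\ref{thm:isotopy}, and take the induced metric. Assertions (1) and (2)
follow from Theorems \ref{thm:ori} and \ref{thm:genus}, respectively.
\end{proof}

\appendix

\section{Initial value problems for the sine-Gordon equation}

Both lemmas below rest on Picard's classical method. We give the
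proofs, mainly because Proposition \ref{prop:rect} needs analyticity on
the whole rectangle.

\begin{lemma}\label{lem:Goursat}
Let $g_1$ and $g_2$ be real analytic functions on open intervals
$I_1\ni u_0$ and $I_2\ni v_0$, with $g_1(u_0)=g_2(v_0)$. Then
\eqref{eq:SG} has a real analytic solution on $I_1\times I_2$ with
$\phi(u,v_0)=g_1(u)$ and $\phi(u_0,v)=g_2(v)$. It is the only solution
with these data on any rectangle in $I_1\times I_2$ containing
$(u_0,v_0)$.
\end{lemma}

\begin{proof}
We may assume $(u_0,v_0)=(0,0)$. The problem is equivalent to
\[
 \phi(u,v)=g_1(u)+g_2(v)-g_1(0)
 -K\int_0^u\!\!\int_0^v\sin\phi(s,t)\,dt\,ds .
\]
Start the successive approximations with $g_1(u)+g_2(v)-g_1(0)$. Since
the sine is bounded by one and $1$-Lipschitz, the $n$-th correction is
at most $|Kuv|^n/(n!)^2$. So a continuous solution exists on
$I_1\times I_2$, and the same estimate gives the uniqueness.

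To prove analyticity, let $\mathcal B$ be the Banach algebra of
continuous real functions on $[0,1]^2$. Define
$\Phi:I_1\times I_2\times\mathcal B\to\mathcal B$ by
\[
 \Phi(u,v,\psi)(s,t):=\psi(s,t)-g_1(su)-g_2(tv)+g_1(0)
 +Kuv\int_0^s\!\!\int_0^t\sin\psi .
\]
This map is real analytic, because the sine is entire and $g_1$ and
$g_2$ extend holomorphically to a neighborhood of each compact
subinterval. The function $\psi_{u,v}(s,t):=\phi(su,tv)$ depends
continuously on $(u,v)$ and satisfies $\Phi(u,v,\psi_{u,v})=0$. The
derivative of $\Phi$ in $\psi$ has the form $\operatorname{id}+T$ with
$\|T^n\|\le|Kuv|^n/(n!)^2$, so it is invertible. By the analytic
implicit function theorem in Banach spaces, $(u,v)\mapsto\psi_{u,v}$ is
real analytic. Hence so is $\phi(u,v)=\psi_{u,v}(1,1)$.
\end{proof}

\begin{lemma}\label{lem:Cauchy}
Let $h:I_1\to I_2$ be an increasing $C^\infty$ diffeomorphism between
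open intervals, and let $\phi_0$ and $\phi_1$ be $C^\infty$ functions
on $I_1$. Then \eqref{eq:SG} has a $C^\infty$ solution on
$I_1\times I_2$ with
\[
 \phi(u,h(u))=\phi_0(u),\qquad \phi_u(u,h(u))=\phi_1(u).
\]
For each open subinterval $I\subset I_1$, it is the only solution with
these data on $I\times h(I)$.
\end{lemma}

\begin{proof}
Choose $g_1$ with $g_1'=\phi_1$, and define $g_2$ by
$g_2\circ h=\phi_0-g_1$. The problem is equivalent to
\[
 \phi(u,v)=g_1(u)+g_2(v)
 -K\int_{h^{-1}(v)}^{u}\int_{h(s)}^{v}\sin\phi(s,t)\,dt\,ds .
\]
Let $I\subset I_1$ be a compact interval, and let $\ell$ be the length
of $h(I)$. For $(u,v)\in I\times h(I)$, the domain of integration lies
in $I\times h(I)$. By induction, the $n$-th correction in the
successive approximations is at most
$(|K|\,\ell\,|u-h^{-1}(v)|)^n/n!$ there. This gives the existence and
uniqueness of a continuous solution. The right-hand side of the
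integral equation is of class $C^{k+1}$ whenever $\phi$ is of class
$C^k$, so the solution is $C^\infty$.
\end{proof}

\end{document}
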